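\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcv}{\boldsymbol{H}}
\DeclareMathOperator{\conv}{Conv}

\begin{document}

\title[Bi-halfspace theorems via two supersolutions]
{Bi-halfspace theorems for translating solitons\\ via two explicit supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean curvature flow, translating solitons, wedge theorem,
convex hulls, drift Laplacian.}

\begin{abstract}
Chini and M\o{}ller showed that a properly immersed translating soliton in
$\R^{n+1}$ without boundary never lies in two transverse vertical halfspaces,
and that one with compact boundary can do so only if it is compact. We give a
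short, self-contained proof of both statements, and hence of their
classification of projected convex hulls. The proof consists of writing down
two functions and applying the second derivative test at a minimum point. It
needs no Omori--Yau principle, no tangency principle and no comparison solitons.
\end{abstract}

\maketitle

\section{Introduction}

Hypersurfaces which move by translation under the mean curvature flow, or
self-translaters, serve as models for Type II singularities (see e.g.\
\cite{HS}). They are also minimal for a conformally changed metric, which
invites comparison with the global theory of minimal surfaces, and in
particular with the halfspace and convex hull theorems of Hoffman and Meeks
\cite{HM}.

A single halfspace parallel to the direction of motion is no obstruction for a
self-translater, since the grim reaper cylinder fits inside a slab. Chini and
M\o{}ller \cite{CM} discovered that two are. The purpose of this note is to give
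a simpler proof of their three main results, which we now state.

The velocity will always be $e_{n+1}$. A halfspace
$\{x:\langle x,w\rangle\ge b\}$ is \emph{vertical} if $w\perp e_{n+1}$, and two
halfspaces are \emph{transverse} if their normals are linearly independent. As
in \cite{CM} we assume $n\ge2$; for $n=1$ there are no transverse vertical
halfspaces.

\begin{theorem}[Bi-Halfspace Theorem \cite{CM}]\label{thm:wedge}
The intersection of two transverse vertical halfspaces of $\R^{n+1}$ contains no
properly immersed self-translater $\Sigma^n$ with empty boundary.
\end{theorem}

\begin{theorem}[Compact Boundary Version \cite{CM}]\label{thm:boundary}
Let $\Sigma^n$ be a properly immersed self-translater with compact boundary,
lying in the intersection of two transverse vertical halfspaces of $\R^{n+1}$.
Then $\Sigma$ is compact.
\end{theorem}

Let $\pi\colon\R^{n+1}\to\R^n$ forget the last coordinate, and let $\conv$
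denote the closed convex hull.

\begin{theorem}[Convex Hull Classification \cite{CM}]\label{thm:hull}
For a properly immersed self-translater $\Sigma^n$ in $\R^{n+1}$ whose boundary
is compact or empty, the set $\conv(\pi(\Sigma))$ is of exactly one of the
following types:
\begin{enumerate}
\item all of $\R^n$,
\item a closed halfspace,
\item a closed slab bounded by two distinct parallel hyperplanes,
\item a hyperplane,
\item a compact convex set.
\end{enumerate}
Type (5) occurs if and only if $\Sigma$ is compact.
\end{theorem}

\begin{remark}
In \cite{CM}, Theorems \ref{thm:boundary} and \ref{thm:hull} are stated for
connected $\Sigma$. We will not need that hypothesis. The hull in \cite{CM} is
computed as an intersection of closed halfspaces, in agreement with our
convention.
\end{remark}

Results of this type go back to Omori's theorem on minimal submanifolds in cones
\cite{Om}. Hoffman and Meeks treated minimal hypersurfaces in wedges by solving
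nonlinear Dirichlet problems to obtain barriers. Borb\'ely \cite{Bo} instead
applied the Omori--Yau maximum principle to a truncated distance function from a
line inside the wedge.

The proof of Theorem \ref{thm:wedge} in \cite{CM} adapts Borb\'ely's method,
using Xin's Omori--Yau principle for self-translaters \cite{Xin}. For Theorem
\ref{thm:boundary}, two further arguments are needed there, according to whether
the part of $\Sigma$ near the edge of the wedge is bounded. One slides grim
reaper cylinders and invokes the tangency principle. The other repeats the
Omori--Yau analysis with a family of slowly varying cutoff functions. The later
wedge theorems known to us, for ancient flows \cite{CM2}, for the $r$-mean
curvature flow \cite{ABS} and for weighted minimal surfaces \cite{MST}, also
follow Borb\'ely's method.

Here all of these steps are replaced by two formulas. Translate the wedge so
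that it is given by $a_1,a_2\ge1$, where $a_i=\langle x,w_i\rangle$, and put
\[
\varphi=\log\big(a_1^2+a_2^2+|x|\big)+K\log(a_1a_2),
\qquad
\psi=|x|^{-1/8}e^{-(|x|+x_{n+1})/4}.
\]
For large $K$, the first function is a strict supersolution of the drift
Laplacian on $\Sigma$, so it has no interior minimum. It is also nonnegative and
proper, which proves Theorem \ref{thm:wedge}. The second function is a positive
supersolution which decays at infinity, and minimizing
$\psi+\varepsilon\varphi$ proves Theorem \ref{thm:boundary}.

The general scheme is classical. That a proper supersolution forces parabolicity
is Khas'minskii's test \cite{Kh}, and explicit ambient functions were used in
this way for minimal surfaces by Collin, Kusner, Meeks and Rosenberg
\cite{CKMR}. Weighted parabolicity was applied to self-translaters in slabs by
Impera, M\o{}ller and Rimoldi \cite{IMR}. Impera and Rimoldi \cite{IR} showed,
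by means of a Poincar\'e inequality, that the ends of complete self-translaters
are non-parabolic in the weighted sense, and $\psi$ exhibits this property
explicitly in the proper case. Its form imitates the fundamental solution of
$\Delta+\partial_2$ in the plane, which behaves like
$|x|^{-1/2}e^{-(|x|+x_2)/2}$ at infinity; see \cite{GMM} for the use of that
operator's potential theory on self-translaters. What we contribute is the
choice of $\varphi$ and $\psi$, with the observation that they suffice. None of
the results just cited is used in the proofs.

\section{Overview}

Section \ref{sec:prelims} fixes notation and derives the few standard identities
that we need. Section \ref{sec:wedge} contains the proofs of Theorems
\ref{thm:wedge} and \ref{thm:boundary}, and Section \ref{sec:hull} deduces
Theorem \ref{thm:hull}. In the Appendix we point out that the same argument
works in every codimension.

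\section{Preliminaries and Notation}\label{sec:prelims}

Throughout, $\Sigma^n$ is a nonempty smooth manifold, possibly with boundary,
and $x\colon\Sigma\to\R^{n+1}$ is a proper immersion whose mean curvature vector
satisfies
\[
\mcv=e_{n+1}^{\perp}.
\]
We write $\nabla$ and $\Delta$ for the gradient and Laplacian of the induced
metric, and set $r=|x|$ and $z=x_{n+1}$. Properness means that the subsets
$\{r\le R\}$ of $\Sigma$ are compact.

The drift Laplacian is $Lf=\Delta f+\langle e_{n+1},\nabla f\rangle$. It obeys
the chain rule
\begin{equation}\label{eq:chain}
L\big(F(f)\big)=F'(f)\,Lf+F''(f)\,|\nabla f|^2,
\end{equation}
and by the second derivative test,
\begin{equation}\label{eq:test}
Lf\ge0\quad\text{at every interior minimum point of } f.
\end{equation}

Since $\Delta x=\mcv$, we have $Lx=e_{n+1}^\perp+e_{n+1}^\top=e_{n+1}$. In other
words,
\begin{equation}\label{eq:linear}
Lz=1,\qquad L\langle x,w\rangle=0\quad\text{for constant } w\perp e_{n+1}.
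\end{equation}
It follows that $L(r^2)=2\langle x,Lx\rangle+2\sum_j|\nabla x_j|^2=2z+2n$. Where
$r>0$, the chain rule then gives
\begin{equation}\label{eq:radial}
Lr=\frac{n-|\nabla r|^2+z}{r},\qquad
L\log r=\frac{n-2|\nabla r|^2+z}{r^2}.
\end{equation}
Using $|\nabla r|\le1$, $|z|\le r$ and $n\ge2$, we conclude that wherever
$r\ge1$,
\begin{equation}\label{eq:bounds}
\frac{1+z}{r}\le Lr\le n+1,\qquad L\log r\ge-\frac1r.
\end{equation}

\section{The Bi-Halfspace Theorems}\label{sec:wedge}

In this section $\Sigma$ lies in two transverse vertical halfspaces, with inward
unit normals $w_1,w_2$. These vectors are linearly independent, so after a
translation we may assume that
\begin{equation}\label{eq:normal}
a_i:=\langle x,w_i\rangle\ge1\quad\text{on }\Sigma,\qquad i=1,2.
\end{equation}
In particular $r\ge1$, so all the functions below are smooth and
\eqref{eq:bounds} holds on all of $\Sigma$.

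Let $c>0$ be the minimum of $\sum_i\langle\tau,w_i\rangle^2$ over the unit
vectors $\tau$ of the $2$-plane spanned by $w_1$ and $w_2$. Every tangent
hyperplane of $\Sigma$ contains such a vector $\tau$, by a dimension count, and
then $|\nabla a_i|\ge|\langle\tau,w_i\rangle|$. Hence
\begin{equation}\label{eq:transverse}
|\nabla a_1|^2+|\nabla a_2|^2\ge c\quad\text{on }\Sigma.
\end{equation}

\begin{lemma}[A Proper Supersolution]\label{lem:phi}
Let $Q=a_1^2+a_2^2+r$ and $K=(n+6)/c$. Then $\varphi=\log Q+K\log(a_1a_2)$
satisfies
\[
\varphi\ge\log r\ge0\qquad\text{and}\qquad L\varphi<0.
\]
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:normal}. Since $La_i=0$, we have
$L(a_i^2)=2|\nabla a_i|^2\le2$, and so $LQ\le n+5$ by \eqref{eq:bounds}. Using
\eqref{eq:chain}, then $a_i^2\le Q$ and \eqref{eq:transverse}, we get
\[
L\varphi\le\frac{LQ}{Q}
-K\left(\frac{|\nabla a_1|^2}{a_1^2}+\frac{|\nabla a_2|^2}{a_2^2}\right)
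\le\frac{n+5-Kc}{Q}=-\frac1Q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wedge}]
Since $\varphi\ge\log r$ and the immersion is proper, $\varphi$ attains a
minimum on $\Sigma$. By \eqref{eq:test} and $L\varphi<0$, this cannot happen at
an interior point. Thus $\partial\Sigma\ne\emptyset$.
\end{proof}

\begin{lemma}[A Decaying Supersolution]\label{lem:psi}
The function $\psi=r^{-1/8}e^{-(r+z)/4}$ satisfies
\[
0<\psi\le r^{-1/8}\qquad\text{and}\qquad L\psi\le0.
\]
\end{lemma}

\begin{proof}
Put $s=r+z$. Then $s\ge0$, which gives the bounds on $\psi$. From
\eqref{eq:linear} and \eqref{eq:bounds}, and by comparison with the ambient
gradient,
\[
Ls\ge\frac{1+s}{r},\qquad
|\nabla s|^2\le\Big|\frac xr+e_{n+1}\Big|^2=\frac{2s}{r}.
\]
Now $\psi=e^{-h/8}$ with $h=2s+\log r$. By \eqref{eq:bounds} and $r\ge1$,
\[
Lh\ge\frac{1+2s}{r},\qquad
|\nabla h|^2\le8|\nabla s|^2+2|\nabla\log r|^2\le\frac{16s+2}{r}\le8\,Lh.
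\]
Therefore $L\psi=\frac{\psi}{64}\big(|\nabla h|^2-8\,Lh\big)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
The boundary is compact, and it is nonempty by Theorem \ref{thm:wedge}, so
$m:=\min_{\partial\Sigma}\psi>0$. Let $\varepsilon>0$. Since
$\psi+\varepsilon\varphi\ge\varepsilon\log r$, this function attains a minimum
on $\Sigma$. Since $L(\psi+\varepsilon\varphi)<0$, it does so on
$\partial\Sigma$. As $\varphi\ge0$, it follows that
\[
\psi+\varepsilon\varphi\ge m\quad\text{on }\Sigma.
\]
Letting $\varepsilon\to0$ at each fixed point gives $r^{-1/8}\ge\psi\ge m$. Thus
$r\le m^{-8}$ on $\Sigma$, and $\Sigma$ is compact by properness.
\end{proof}

\begin{remark}
The proof is quantitative. Since $\psi^{-8}\le re^{4r}$, it shows that under the
normalization \eqref{eq:normal}, if $|x|\le\rho$ on $\partial\Sigma$ then
$|x|\le\rho e^{4\rho}$ on $\Sigma$.
\end{remark}

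\section{On the Projected Convex Hulls}\label{sec:hull}

The passage from wedges to convex hulls is the usual one, as in \cite{HM} and
\cite{CM}.

\begin{proof}[Proof of Theorem \ref{thm:hull}]
Let $C=\conv(\pi(\Sigma))$. If $\Sigma$ is compact, then so is $C$.

Suppose that $\Sigma$ is noncompact. The set $C$ is the intersection of all
closed halfspaces $H\subseteq\R^n$ which contain $\pi(\Sigma)$. For each of
them, $H\times\R$ is a vertical halfspace containing $\Sigma$, so by Theorem
\ref{thm:boundary} no two have linearly independent normals. Consequently
\[
C=\{y\in\R^n:\langle y,w\rangle\in I\}
\]
for a unit vector $w$ and a nonempty closed interval $I$, where $I=\R$ if there
is no such $H$. We obtain (1), (2), (3) or (4) according as $I$ is the whole
line, a half-line, a bounded interval of positive length, or a point. These four
types are distinct, and none of them is compact because $n\ge2$.
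\end{proof}

\section{Appendix}

M\o{}ller, Savas-Halilaj and Smoczyk \cite{MSS} observed, using a product of two
grim reapers, that Theorem \ref{thm:wedge} fails in codimension two. The proof
above does carry over once the number of halfspaces exceeds the codimension. In
$\R^{n+k}$ we take the velocity to be $e_{n+k}$ and define vertical halfspaces
accordingly.

\begin{theorem}[Arbitrary Codimension]
Let $\Sigma^n$ be a properly immersed self-translater in $\R^{n+k}$ which lies
in $k+1$ vertical halfspaces with linearly independent normals. Then
$\partial\Sigma\ne\emptyset$, and if $\partial\Sigma$ is compact, so is
$\Sigma$.
\end{theorem}

\begin{proof}
Section \ref{sec:prelims} and Lemma \ref{lem:psi} make no use of the
codimension. Translate so that $a_i=\langle x,w_i\rangle\ge1$ for
$i=1,\dots,k+1$. The span of the $w_i$ has dimension $k+1$, so it meets each
tangent space nontrivially, and $\sum_i|\nabla a_i|^2\ge c>0$ as in
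\eqref{eq:transverse}. For $Q=r+\sum_ia_i^2$ we have $LQ\le n+2k+3$. Hence the
computation in Lemma \ref{lem:phi} applies to
\[
\varphi=\log Q+\frac{n+2k+4}{c}\,\log(a_1\cdots a_{k+1}),
\]
and the proofs of Theorems \ref{thm:wedge} and \ref{thm:boundary} are unchanged.
\end{proof}

The number $k+1$ cannot be lowered, because an $n$-plane parallel to $e_{n+k}$
lies in $k$ vertical halfspaces with linearly independent normals.

\end{document}
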